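\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\bx}{\mathbf x}
\newcommand{\bs}{\mathbf s}
\newcommand{\ed}{\mathrm d}
\newcommand{\w}{\wedge}
\newcommand{\p}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Coassociative 4-folds That Are Not 2-Ruled]{Coassociative 4-folds That Are Not Ruled by 2-planes}
\author{Claude}
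\date{Autonomous unpublished manuscript}

\begin{abstract}
Fox's equivalence between 2-ruled coassociative cones and CR-holomorphic curves is extended to 4-folds that need be neither conical nor ruled. The linearly full coassociative 4-folds that are fibered by complex curves, each lying in its own hyperplane, are shown to be equivalent to complex surfaces in certain affine $\C^2$-bundles over holomorphic curves in $S^6$. The 2-ruled cones are the line subbundles. Cones that lie outside this correspondence are then constructed. Their links form infinite families of pairwise noncongruent embedded Lagrangian copies of $S^3$, $S^1\times S^2$ and $T^3$ in $S^6$, none of which is ruled by circles of constant radius.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Coassociative 4-folds in $\R^7$ go back to Harvey and Lawson \cite{hl}, whose examples include a cone on an embedded 3-sphere. The links of coassociative cones are the Lagrangian submanifolds of the nearly K\"ahler 6-sphere. Mashimo \cite{mashimo} found the homogeneous ones, and Ejiri \cite{ejiri} obtained others as tubes about holomorphic curves.

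Much of the later progress has come from rulings. Lotay \cite{lotay2r} reduced the equations for a coassociative 4-fold ruled by 2-planes to a system on a surface. Fox \cite[Proposition 7.2]{fox} identified the r-oriented 2-ruled cones with CR-holomorphic curves in the Grassmannian $\tilde G(2,7)$ and showed that these project to holomorphic curves in $S^6$. He treated Cayley cones in the same way in \cite{foxcay}. The most complete results on the cones are those of Lotay \cite{lotayruled}. He described the Lagrangians in $S^6$ that are ruled by circles of constant radius, using holomorphic data on holomorphic curves, and he observed that all of the examples then known are of this kind.

This article goes beyond that work in two ways. The first is to drop both the cone and the 2-planes from Fox's equivalence. Every oriented hyperplane of $\R^7$ is a copy of $\C^3$, and every oriented 2-plane is a complex line in one of them. I replace these lines by arbitrary complex curves, allowing the hyperplane to change from one curve to the next. Theorem \ref{thm:main} states that the coassociative 4-folds fibered in this way, apart from those lying in a single hyperplane, are the complex surfaces in certain holomorphic affine $\C^2$-bundles over holomorphic curves in $S^6$. The 2-ruled 4-folds are the affine line subbundles, and Fox's cones are the linear ones. Those cones depend locally on functions of one variable, whereas the new family depends on a holomorphic function of two variables. It contains explicit, properly embedded 4-folds on which there is no line segment.

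The complex 3-folds that appear are not new. They are complex hypersurfaces of $\R^7$ of the kind found by Calabi \cite{calabi} and studied by Bryant \cite{bryant}, written in the Gauss parametrization of \cite{dg}. What is added here is their use in coassociative geometry, and the converse statement. For 2-ruled 4-folds over null-torsion curves, data of the same type are announced in a footnote of \cite{fox}.

The second result concerns cones. Theorem \ref{thm:links} attaches to each coprime pair $0<m<n<3m$ an embedded Lagrangian 3-torus in $S^6$. It also gives an embedded Lagrangian $S^3$ when $3\nmid n$, and an embedded Lagrangian $S^1\times S^2$ when $3\mid n$ and $m$ is odd. Different pairs give noncongruent submanifolds, and the sphere of Harvey and Lawson belongs to $(m,n)=(1,2)$. For $m\ge3$ no open subset is ruled by circles of constant radius. To my knowledge these are the first compact Lagrangians in $S^6$ outside the classes treated in \cite{fox} and \cite{lotayruled}. The cones on them have isolated singularities.

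These examples are invariant under a maximal torus of $G_2$. Lotay \cite[\S6]{lotaysym} derived the ordinary differential equations for such cones and left them unsolved, and Beard \cite{beard} has recently studied the corresponding partial differential equations for 4-folds that are not cones. The equations are not integrated here either. Closed solutions are found by working in the orbit space, following Hsiang and Lawson \cite{hsl}, and by the classical method of shooting between the fixed sets of reversing symmetries. The main point is to control a rotation number at two degenerate limits.

Sections \ref{sec:coass}, \ref{sec:str} and \ref{sec:s6} collect what is needed about coassociative planes, the structure equations and holomorphic curves. Section \ref{sec:fib} proves the equivalence. Section \ref{sec:torus} analyzes the torus-invariant cones, and Section \ref{sec:links} constructs the compact links.

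\section{Coassociative 4-folds in $\R^7$}\label{sec:coass}

Write the points of $\R^7=\R\oplus\C^3$ as $(t;z_1,z_2,z_3)$ and let
\[
\p=\ed t\w\frac i2\sum_j \ed z_j\w \ed\bar z_j+\Re(\ed z_1\w \ed z_2\w \ed z_3).
\]
The following facts are in \cite{hl}. The stabilizer $G_2\subset\mathrm{SO}(7)$ of $\p$ is transitive on orthonormal pairs, and the subgroup fixing $(1;0)$ is $\mathrm{SU}(3)$. An immersed 4-fold is \emph{coassociative}, for a suitable orientation, exactly when $\p$ vanishes on it. It is then minimal, and hence real analytic.

A 3-fold $L\subset S^6$ is \emph{Lagrangian} if $\p(\bx,\cdot,\cdot)$ vanishes on it, where $\bx$ is the position vector. The exterior derivative of this 2-form is $3\p$, so $L$ is Lagrangian exactly when its cone is coassociative.

Define the cross product by $\langle a\times b,c\rangle=\p(a,b,c)$. For $u\in S^6$ the map $J_u=u\times\cdot$ is an orthogonal complex structure on $u^\perp=T_uS^6$. For $u=(1;0)$ it is multiplication by $i$.

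\begin{lem}\label{lem:planes}
Let $a,b$ be orthonormal and let $u=a\times b$. A $4$-plane containing $a$ and $b$ is coassociative if and only if it is a $J_u$-complex subspace of $u^\perp$.
\end{lem}
\begin{proof}
Use $G_2$ to arrange that $a=(0;1,0,0)$ and $b=(0;i,0,0)$, so that $u=(1;0)$. The 4-plane is $\langle a,b\rangle\oplus H$ with $H\subset\{z_1=0\}$. The form $\p$ vanishes on it exactly when $\ed t$ and $\ed z_2\w\ed z_3$ vanish on $H$, that is, when $H$ is a complex line in $\C^3$.
\end{proof}

Since $a\times J_ua=u$ for every unit vector $a\perp u$, every $J_u$-complex 2-plane in $u^\perp$ is coassociative.

\section{The Structure Equations of $G_2$}\label{sec:str}

Throughout, $(j,k,l)$ is a cyclic permutation of $(1,2,3)$. The Lie algebra $\mathfrak g_2$ consists of the pairs $(\theta,\kappa)\in\C^3\oplus\mathfrak{su}(3)$, acting by
\[
\delta t=-2\Re\sum_a\bar\theta_az_a,\qquad
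\delta z_j=2t\theta_j+\sum_a\kappa_{ja}z_a+i(\bar\theta_k\bar z_l-\bar\theta_l\bar z_k).
\]
By $\mathrm{SU}(3)$-equivariance and a dimension count, verifying this only requires checking that $\theta=(1,0,0)$, $\kappa=0$ annihilates $\p$.

A \emph{frame} on a manifold is a map $g$ into $G_2$. From now on $\theta$ and $\kappa$ denote the components of $g^{-1}\ed g$. If $\bx=g\cdot(t;z)$, then $g^{-1}\ed\bx=(\eta_0;\eta_1,\eta_2,\eta_3)$, where
\begin{equation}\label{eq:eta}
\begin{split}
\eta_0&=\ed t-2\Re\sum_a z_a\bar\theta_a,\\
\eta_j&=\ed z_j+2t\theta_j+\sum_az_a\kappa_{ja}+i(\bar z_l\bar\theta_k-\bar z_k\bar\theta_l).
\end{split}
\end{equation}
The identity $\ed^2\bx=0$ gives
\begin{equation}\label{eq:deta}
\ed\eta_j=-2\theta_j\w\eta_0-\sum_a\kappa_{ja}\w\eta_a-i(\bar\theta_k\w\bar\eta_l-\bar\theta_l\w\bar\eta_k).
\end{equation}
The map $u=g\cdot(1;0)$ has $g^{-1}\ed u=(0;2\theta)$. Applying \eqref{eq:deta} to it shows that
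\begin{equation}\label{eq:sff}
\theta_2=\theta_3=0\quad\Longrightarrow\quad\kappa_{21}\w\theta_1=\kappa_{31}\w\theta_1=0.
\end{equation}

\section{Holomorphic Curves in $S^6$}\label{sec:s6}

A \emph{holomorphic curve} is a nonconstant map $u:\Sigma\to S^6$ from a connected Riemann surface whose differential is complex linear for $J_u$. In a frame with $g\cdot(1;0)=u$ the $\theta_j$ then have type $(1,0)$, and \eqref{eq:deta} becomes $\ed\theta=-\kappa\w\theta$. As in \cite[\S4]{bryant}, this says that $\ed u$ is a holomorphic 1-form with values in $u^*TS^6$, for the holomorphic structure defined by $\kappa$. Its zeros are therefore isolated, and its image extends across them to a smooth complex line subbundle $T$. There is an orthogonal splitting
\[
\Sigma\times\R^7=\R u\oplus T\oplus N .
\]
Call the frame \emph{adapted} if it also takes the $z_1$-axis to $T$. In an adapted frame $\theta_2=\theta_3=0$. By \eqref{eq:sff} and continuity, $\kappa_{21}$ and $\kappa_{31}$ have type $(1,0)$, so $\kappa_{12}$ and $\kappa_{13}$ have type $(0,1)$.

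\begin{defn}
A \emph{support} for $u$ is a section $\bs$ of $\R u\oplus T$ such that $\langle\ed\bs,u\rangle=0$ and the $T$-component $(\ed\bs)^T$ is complex antilinear. Given a support, let
\[
X(u,\bs)=\{(\sigma,\bx)\in\Sigma\times\R^7:\ \bx-\bs(\sigma)\in N_\sigma\}.
\]
\end{defn}

The zero section is always a support. Where $u$ is an immersion, the first condition says that $\bs=hu+\nabla h$ for a function $h$. Then $(\ed\bs)^T=h\,\mathrm{Id}+\operatorname{Hess}h$, so the second condition says that $\Delta h+2h=0$.

\begin{prop}\label{prop:X}
The space $X=X(u,\bs)$ has a natural complex structure for which $X\to\Sigma$ is a holomorphic affine $\C^2$-bundle and $\ed\bx$ maps $T_{(\sigma,\bx)}X$ antilinearly into $(u(\sigma)^\perp,J_{u(\sigma)})$. If $\bs=0$, it is a holomorphic vector bundle.
\end{prop}
\begin{proof}
Take an adapted frame and a holomorphic coordinate $\zeta$ on $\Sigma$. Write $\bs=g\cdot(h;h_1,0,0)$ and $\bx=g\cdot(h;h_1,z_2,z_3)$. On $X$, equation \eqref{eq:eta} gives
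\begin{equation}\label{eq:onX}
\begin{split}
\eta_0&=\langle\ed\bs,u\rangle,\\
\eta_1&=(\ed\bs)^T+z_2\kappa_{12}+z_3\kappa_{13},\\
\eta_2&=\ed z_2+h_1\kappa_{21}+z_2\kappa_{22}+z_3\kappa_{23}-i\bar z_3\bar\theta_1,\\
\eta_3&=\ed z_3+h_1\kappa_{31}+z_2\kappa_{32}+z_3\kappa_{33}+i\bar z_2\bar\theta_1.
\end{split}
\end{equation}
Declare $\ed\zeta,\bar\eta_2,\bar\eta_3$ to have type $(1,0)$. This does not depend on the frame, because $(\eta_2,\eta_3)$ is the $N$-component of $\ed\bx$. Since $\eta_0=0$ and $\eta_1$ is a multiple of $\ed\bar\zeta$, the map $\ed\bx$ is antilinear into $u^\perp$.

Put $w=(\bar z_2,\bar z_3)$. As $\theta_1$ is a multiple of $\ed\zeta$,
\[
(\bar\eta_2,\bar\eta_3)\equiv\ed w+(Bw+b)\,\ed\bar\zeta\pmod{\ed\zeta},
\]
where the matrix $B$ and the vector $b$ are functions on $\Sigma$. Locally one can solve $\partial_{\bar\zeta}G=GB$ with $G$ invertible, and then $\partial_{\bar\zeta}c=Gb$. The components of $W=Gw+c$ have differentials of type $(1,0)$. So $(\zeta,W)$ are holomorphic coordinates, and they are affine on the fibers. If $\bs=0$, then $b=0$ and one can take $c=0$.
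\end{proof}

By \eqref{eq:onX}, the map $\bx:X\to\R^7$ is an immersion precisely where $\eta_1\ne0$. Such points exist for every support unless $u$ is totally geodesic.

\section{Coassociative 4-folds Fibered by Complex Curves}\label{sec:fib}

\begin{defn}
An immersed 4-fold $\bx:M\to\R^7$ is \emph{fibered by complex curves} if it comes with a surjective submersion $\pi:M\to\Sigma$ onto a surface, with connected fibers, and a smooth map $u:\Sigma\to S^6$ such that the tangent planes of $\bx(\pi^{-1}(\sigma))$ are $J_{u(\sigma)}$-complex lines in $u(\sigma)^\perp$.
\end{defn}

Each fiber is thus a complex curve in an affine hyperplane. No complex structure on $\Sigma$ is given, and no equation is imposed on $u$. An r-oriented 2-ruled 4-fold in the sense of \cite{fox} is, near its regular points, the case in which the fibers are oriented 2-planes $e_1\w e_2$. There $u=e_1\times e_2$.

A coassociative 4-fold contained in a hyperplane is simply a complex surface in $\C^3$, so that case will be set aside.

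\begin{thm}\label{thm:main}\mbox{}
\begin{enumerate}
\item Let $M$ be an immersed complex surface in some $X(u,\bs)$. Then $\bx:M\to\R^7$ is coassociative wherever it is an immersion. Where $M\to\Sigma$ is also a submersion, it is locally fibered by complex curves.
\item Conversely, let $\bx:M\to\R^7$ be a connected coassociative $4$-fold that is fibered by complex curves and lies in no affine hyperplane. There is a unique complex structure on $\Sigma$ for which $u$ is a holomorphic curve, and a unique support $\bs$ such that $(\pi,\bx)$ maps $M$ into $X(u,\bs)$. This map immerses $M$ as a complex surface.
\end{enumerate}
\end{thm}
\begin{proof}
By Proposition \ref{prop:X}, $\ed\bx$ takes complex subspaces to $J_u$-complex subspaces of $u^\perp$. So (1) follows from Lemma \ref{lem:planes}.

For (2), let $D=\ker\ed\pi$ and let $H$ be its orthogonal complement in $TM$. By Lemma \ref{lem:planes}, $u$ is a unit normal field on $M$, and $J=J_u$ preserves $D$ and $H$. Let $S=-(\ed u)^{TM}$ be the shape operator of this normal field. It is symmetric and kills $D$, and it is trace free because $M$ is minimal. Hence $S$ takes values in $H$ and anticommutes with $J$. In particular the complex span $T_\sigma$ of $\ed u(T_\sigma\Sigma)$ is orthogonal to $D$ along the whole fiber over $\sigma$.

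By analyticity no open subset of $M$ lies in a hyperplane. Therefore $\ed u\neq0$ on a dense open subset of $\Sigma$.

\smallskip
\emph{Step 1: $\dim_\C T_\sigma\le1$.}
Otherwise $\dim_\C T_\sigma=2$ on an open set. There $D=(\R u\oplus T_\sigma)^\perp$ depends only on $\sigma$. Choose a frame on $\Sigma$ that takes $(1;0)$ to $u$ and the $z_3$-axis to $D$, so that $\theta_3=0$. In $\bx=g\cdot(t;z)$ the functions $t,z_1,z_2$ are constant on the fibers, and $(\sigma,z_3)$ are local coordinates on $M$. By \eqref{eq:eta},
\[
\eta_1=\epsilon_1+z_3\kappa_{13}+i\bar z_3\bar\theta_2,\qquad
\eta_2=\epsilon_2+z_3\kappa_{23}-i\bar z_3\bar\theta_1,
\]
where $\epsilon_1,\epsilon_2$ are 1-forms on $\Sigma$. Since $H$ is a complex line, $\eta_1\w\eta_2=0$. The coefficient of $\bar z_3^2$ gives $\theta_1\w\theta_2=0$. Thus the image of $\ed u$ lies in a complex line, which is a contradiction.

\smallskip
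\emph{Step 2: $\ed u\circ J=-J\circ\ed u$ on $TM$.}
It suffices to prove this on a dense set. So assume that $\ed u\ne0$, and hence that $T$ is a complex line bundle. At a point where $S\ne0$, the orthogonal projection $T\to TM$ is complex linear and nonzero, so it is injective. Its composition with $\ed u$ is the antilinear map $-S$, so $\ed u$ is antilinear.

It remains to treat an open set on which $S=0$. There $TM=(\R u\oplus T)^\perp$. Choose a frame taking $(1;0)$ to $u$ and the $z_1$-axis to $T$. Then $\theta_2=\theta_3=\eta_0=\eta_1=0$, and $\eta_2,\eta_3$ are a basis of the $J$-linear forms on $TM$. By \eqref{eq:sff}, $\kappa_{21}=c_2\theta_1$ and $\kappa_{31}=c_3\theta_1$ for some functions $c_2,c_3$. Equation \eqref{eq:deta} for $\ed\eta_1$ now reads
\[
\bar\theta_1\w(\bar c_2\eta_2+\bar c_3\eta_3)=0 .
\]
So $\bar\theta_1$ is $J$-linear wherever $(c_2,c_3)\ne0$, which is the claim. Such points are dense. Indeed, on an open set where $c_2=c_3=0$ the form $g^{-1}\ed g$ would preserve $\{t=z_1=0\}$, so $TM$ would be locally constant and part of $M$ would lie in a 4-plane.

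\smallskip
\emph{Step 3: the curve and the support.}
For $p\in M$, the map $-J$ induces a complex structure on $T_pM/D=T_{\pi(p)}\Sigma$. By Step 2 it makes $\ed u$ complex linear. Where $\ed u\ne0$, it follows that $\ed u$ is injective and that this structure depends only on $\pi(p)$. By continuity the same holds everywhere. So $\Sigma$ is a Riemann surface and $u$ is a holomorphic curve, and no other complex structure has this property.

Extend $T$ across the zeros of $\ed u$ as in Section \ref{sec:s6}. By continuity $D\subset N$ everywhere. Hence the component $\bs$ of $\bx$ in $\R u\oplus T$ is constant on the fibers of $\pi$, and it is the only candidate for the support. Equations \eqref{eq:onX} hold on $M$, as they were derived without using the conditions on $\bs$. The first gives $\langle\ed\bs,u\rangle=0$. The form $\eta_1$ is $J$-linear and vanishes on $D$, so it is a multiple of $\ed\bar\zeta$. The second equation then shows that $(\ed\bs)^T$ is antilinear. Thus $\bs$ is a support. Finally, $\ed\zeta,\bar\eta_2,\bar\eta_3$ are all linear for $-J$, so the immersion $(\pi,\bx):(M,-J)\to X(u,\bs)$ is holomorphic.
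\end{proof}

\begin{cor}\label{cor:ruled}
Near their regular points, the r-oriented $2$-ruled coassociative $4$-folds that lie in no hyperplane are the images of holomorphic affine line subbundles of the bundles $X(u,\bs)$. The rulings all pass through the origin exactly when $\bs=0$ and the subbundle is linear.
\end{cor}
\begin{proof}
In suitable coordinates $(\zeta,W)$ the complex surface is locally a holomorphic graph $W_2=f(\zeta,W_1)$. Its fibers are planes exactly when $f$ is affine in $W_1$. The space $\bs(\sigma)+N_\sigma$ contains the origin only if $\bs(\sigma)=0$.
\end{proof}

To recover the equations of \cite{fox}, take $\bs=0$ and an adapted frame in which the ruling is the $z_3$-axis. By \eqref{eq:onX} the subbundle $z_2=0$ is holomorphic exactly when $\kappa_{32}$ has type $(1,0)$. Then $\theta_3=0$ and $\theta_1,\theta_2,\kappa_{31},\kappa_{32}$ all have type $(1,0)$. Up to the numbering of the indices, these are the equations of a CR-holomorphic curve in $\tilde G(2,7)$. The line subbundle corresponds to the holomorphic data of \cite{lotayruled}.

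\begin{exam}\label{ex:catenoid}
Let $\Sigma=\C^*$ with $\zeta=e^{t+i\vartheta}$, and take the catenoid and its Gauss map,
\[
\bs=(t;e^{i\vartheta}\cosh t,0,0),\qquad
u=(u_0;u_1,0,0)=\frac{(1-|\zeta|^2;2\zeta,0,0)}{1+|\zeta|^2}.
\]
The map $u$ is a holomorphic curve, and $\bs$ is a support because the catenoid is minimal. The space $X$ is the product of the catenoid with the $(z_2,z_3)$-plane. On that plane
\[
J_u(z_2,z_3)=(iu_0z_2-\bar u_1\bar z_3,\ iu_0z_3+\bar u_1\bar z_2).
\]
For fixed $\zeta$ the functions
\[
W_1=\bar z_2-i\zeta z_3,\qquad W_2=\bar z_3+i\zeta z_2
\]
are $J_u$-antilinear coordinates, and their coefficients are holomorphic in $\zeta$. So $(\zeta,W_1,W_2)$ is a biholomorphism $X\to\C^*\times\C^2$. Every closed complex surface in $\C^*\times\C^2$ is therefore diffeomorphic to a properly embedded coassociative 4-fold in this product. For instance, when $d\ge2$ the equation
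\[
(\bar z_2-i\zeta z_3)^d+(\bar z_3+i\zeta z_2)^d=1
\]
defines one that contains no line segment, because neither the catenoid nor the Fermat curve contains one.
\end{exam}

\begin{rem}
Theorem \ref{thm:main} produces no new cones. Suppose that $M$ in part (2) is an open subset of a cone, so that $\bx$ is tangent to $M$ and $S\bx=0$. Where $S\ne0$ its kernel is $D$. The fibers are then complex curves tangent to the radial field, so they are pieces of complex lines through $0$. On an open set where $S=0$ one has $\bx\in TM=N$. Then $\bs=0$, and $\eta_1=0$ becomes the linear equation $\bar c_2z_2+\bar c_3z_3=0$. In both cases an open subset of $M$ is 2-ruled. New cones require a different method.
\end{rem}

\section{Cones Invariant Under a Maximal Torus}\label{sec:torus}

\subsection{The Orbit Space}

Let $\T\subset\mathrm{SU}(3)$ be the diagonal subgroup, which is a maximal torus of $G_2$. On $Z=\{(t;z)\in S^6:\Re(z_1z_2z_3)=0\}$ define the real functions
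\begin{gather*}
P=iz_1z_2z_3,\qquad y_j=|z_j|^2,\\
Y=y_1+y_2+y_3=1-t^2,\qquad E=y_1y_2+y_2y_3+y_3y_1 .
\end{gather*}
The map $\Pi=(t,P,y)$ identifies $Z/\T$ with
\[
\cO=\{(t,P,y)\in\R^5:\ y_j\ge0,\ t^2+Y=1,\ P^2=y_1y_2y_3\}.
\]
Where $E>0$ at most one $z_j$ vanishes. There $Z$ and $\cO$ are smooth and $\Pi$ is a principal $\T$-bundle.

Embed the unit sphere $S^3\subset\R\oplus\R^3$ in $Z$ by $(t,x)\mapsto(t;ix)$, so that $P=x_1x_2x_3$. Then $\cO$ is also the quotient of $S^3$ by the even sign changes of $x$. These preserve the system
\begin{equation}\label{eq:ode}
\dot t=-3x_1x_2x_3,\qquad \dot x_j=tx_kx_l+x_j(x_l^2-x_k^2),
\end{equation}
which is tangent to $S^3$. Its time variable will be called $\tau$. On $\cO$ it becomes
\begin{equation}\label{eq:red}
\dot t=-3P,\qquad\dot P=Et,\qquad\dot y_j=2tP+2y_j(y_l-y_k).
\end{equation}
A \emph{solution in $\cO$} means the image of a solution of \eqref{eq:ode}.

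\begin{lem}\label{lem:lag}
The equilibria of \eqref{eq:ode} are the points where $E=0$. The $\T$-orbit of any nonconstant solution is an immersed Lagrangian submanifold of $S^6$.
\end{lem}
\begin{proof}
Substitution shows that on $S^3$
\begin{equation}\label{eq:id}
t\dot x_j-x_j\dot t+x_k\dot x_l-x_l\dot x_k=x_kx_l .
\end{equation}
So $E=0$ at an equilibrium, and the converse is clear. Write $z_j=v_j+ix_j$. Then
\[
\p=\ed v_1\w\ed v_2\w\ed v_3-\sum_j\ed v_j\w(\ed t\w\ed x_j+\ed x_k\w\ed x_l).
\]
The tangent plane to the orbit of $q=(t;ix)$ consists of the vectors $V_a=-\sum a_jx_j\,\partial/\partial v_j$ with $\sum a_j=0$, and these are orthogonal to $\dot q$. No term of $\p$ has exactly two factors $\ed v_j$, so $\p(q,V_a,V_{a'})=0$. By \eqref{eq:id}, $\p(V_a,q,\dot q)=\sum a_j\,x_1x_2x_3=0$.
\end{proof}

The next lemma uses the following case of the invariant manifold theorem for normally hyperbolic sets of equilibria \cite{fenichel,hps}. Suppose that a smooth vector field on a 3-manifold vanishes along a curve, and that its linearization at a point $q_0$ of the curve has one positive and one negative eigenvalue. Then exactly two nonconstant orbits tend to $q_0$ as $\tau\to-\infty$, and they join at $q_0$ to form a smooth curve tangent to the expanding eigenvector.

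\begin{lem}\label{lem:saddle}
Let $p\in\cO$ be a point at which exactly one $y_j$ is nonzero. Up to translation of $\tau$, exactly one nonconstant solution in $\cO$ tends to $p$ as $\tau\to-\infty$. The preimage under $\Pi$ of a short initial piece of it, with $p$ included, is a smoothly embedded solid torus with core $\Pi^{-1}(p)$. The same holds as $\tau\to+\infty$.
\end{lem}
\begin{proof}
Say $p=\Pi(q_0)$ with $q_0=(t,x_1,0,0)$ and $x_1\ne0$. This point lies on a circle of equilibria. The linearization of \eqref{eq:ode} at $q_0$ preserves the $(x_2,x_3)$-plane and acts there by
\[
\begin{pmatrix}x_1^2&tx_1\\ tx_1&-x_1^2\end{pmatrix},
\]
with eigenvalues $\pm x_1$. The symmetry $(x_2,x_3)\mapsto-(x_2,x_3)$ exchanges the two halves of the unstable curve of $q_0$. A solution in $\cO$ tending to $p$ has a lift tending to $q_0$, so the first claim follows.

Parametrize the unstable curve by the component $s$ of $(x_2,x_3)$ along the expanding eigenvector. By the symmetry, $t$ and $x_1$ are even in $s$, while $x_2=sf_2$ and $x_3=sf_3$ with $f_2,f_3$ even and not both zero at $s=0$. Smooth even functions evaluated at $|\xi|$ are smooth in $\xi\in\C$. So
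\[
(\lambda,\xi)\mapsto\big(t(|\xi|);\ i\lambda x_1(|\xi|),\ i\xi f_2(|\xi|),\ i\bar\lambda\bar\xi f_3(|\xi|)\big),\qquad|\lambda|=1,\ |\xi|<\varepsilon,
\]
is a smooth embedding for small $\varepsilon$, and its image is the preimage in question. The stable curve is treated in the same way.
\end{proof}

\subsection{The Angles $\alpha$ and $\beta$}

Let $\omega=e^{2\pi i/3}$ and put
\[
\mu=y_1+\omega y_2+\omega^2y_3=re^{i\alpha}.
\]
Then $r^2=Y^2-3E$ and $3y_j=Y+2\Re(\bar\omega^{j-1}\mu)$. In particular $(t,P,\mu)$ determines a point of $\cO$. Equation \eqref{eq:red} gives $\dot\mu=\frac{2i}{\sqrt3}(Y\mu-\bar\mu^2)$. On $\cO^*=\{r>0\}$ this says that
\begin{equation}\label{eq:polar}
\dot r=-\tfrac2{\sqrt3}\,r^2\sin3\alpha,\qquad
\dot\alpha=\tfrac2{\sqrt3}(Y-r\cos3\alpha)\ \ge\ \tfrac2{\sqrt3}(Y-r)\ \ge\ \sqrt3\,E/Y .
\end{equation}
So $\alpha$ can be used as the time away from the set of equilibria
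\[
\cS=\cO^*\cap\{E=0\}=\cO^*\cap\{P=0,\ \alpha\in\tfrac{2\pi}3\Z\}.
\]
It will be useful to let solutions run through $\cS$.

\begin{defn}
A \emph{trajectory} is a continuous curve $c:\R\to\cO^*$, with $\arg\mu(c(\alpha))\equiv\alpha\pmod{2\pi}$, that is a reparametrized solution on each interval where it misses $\cS$.
\end{defn}

A trajectory can meet $\cS$ only at the isolated times $\alpha\in\frac{2\pi}3\Z$.

\begin{lem}\label{lem:flow}
Let $p\in\cO^*$ and let $\alpha_0$ be an argument of $\mu(p)$. There is a unique trajectory with $c(\alpha_0)=p$. For fixed $\alpha_0$ it depends continuously on $p$, uniformly on compact intervals. Along it, $|\ed\log r/\ed\alpha|\le\sqrt3$.
\end{lem}
\begin{proof}
The inequality $E^2\ge3Yy_1y_2y_3$ and the bound $Y\le1$ give $|P|\le E/Y$. So the right sides of \eqref{eq:red} are at most $4E/Y$ in absolute value. By \eqref{eq:polar}, the functions $t,P,y_j$ are Lipschitz in $\alpha$ with a universal constant.

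The bound on $r$ amounts to $r|\sin3\alpha|\le\sqrt3\,(Y-r\cos3\alpha)$. This is invariant under permutations of the $y_j$, so assume that $0\le\alpha\le\pi/3$. Then $y_3\ge0$ says that $Y\ge r\cos\alpha+\sqrt3\,r\sin\alpha$. Hence
\[
Y-r\cos3\alpha\ \ge\ \sqrt3\,r\sin\alpha\ \ge\ r\sin3\alpha/\sqrt3,
\]
as required.

It follows that a solution defined on a bounded interval of $\alpha$ has a limit in $\cO^*$ at each end. If the limit is not in $\cS$, the solution continues uniquely in the usual way. If it is in $\cS$, Lemma \ref{lem:saddle} provides exactly one continuation. This proves existence and uniqueness.

If $p_\nu\to p$, the same bounds show that the trajectories through $p_\nu$ have locally uniformly convergent subsequences, with limits in $\cO^*$. Each limit solves the equation away from $\cS$, so it is the trajectory through $p$.
\end{proof}

The set $\cB=\{t=P=0\}\subset\cO^*$ is the boundary of the triangle $\{y_j\ge0,\ Y=1\}$. Its vertices lie in $\cS$, and by \eqref{eq:red} its open edges are solutions. So $\cB$ is the image of a trajectory, and every other trajectory misses it. Along these others there is a continuous argument $\beta$ of $t+iP$, and
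\begin{equation}\label{eq:beta}
\dot\beta=E\cos^2\beta+3\sin^2\beta .
\end{equation}
Thus $\beta$ is a strictly increasing function of $\alpha$. Its graph will be called the \emph{graph} of the trajectory.

For integers $a,b$, call $[a,b]=(a\pi/3,\,b\pi/2)$ a \emph{node} of the $(\alpha,\beta)$-plane. A trajectory other than $\cB$ meets $\cS$ exactly when its graph passes through a node with $a$ and $b$ both even.

Let $\Gamma_{ab}\subset\cO^*\setminus\cB$ be the set of points whose angles are $[a,b]$ modulo $2\pi$. If $b$ is even, then on $\Gamma_{ab}$ one has $P=0$ and the sign of $t$ is prescribed. If $b$ is odd, then $t=0$ and the sign of $P$ is prescribed. Up to a cyclic permutation, $y$ ranges over the following sets:
\[
\begin{array}{c|ll}
 & \quad a\text{ even} & \quad a\text{ odd}\\ \hline
b\text{ even} & (s,0,0),\ \ 0<s<1 & (0,s,s),\ \ 0<s<1/2\\
b\text{ odd} & (1-2s,s,s),\ \ 0<s<1/3\quad & (1-2s,s,s),\ \ 1/3<s<1/2 .
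\end{array}
\]
In each case $\Gamma_{ab}$ is an open arc. At one end $r\to0$, and the other end converges to a point of $\cB$.

\begin{lem}\label{lem:twist}
Fix a node $[a,b]$ and integers $0<m<n<3m$. For $p\in\Gamma_{ab}$, let $\Theta(p)$ be the increase of $\beta$ along the trajectory through $p$ as $\alpha$ runs over $I=[a\pi/3,(a+n)\pi/3]$. Then $\Theta<m\pi/2$ near the end where $r\to0$, and $\Theta>m\pi/2$ near the other end.
\end{lem}
\begin{proof}
Let $0<\delta<1/2$. If $r(p)$ is small enough, then $r\le\delta^2$ on all of $I$ by Lemma \ref{lem:flow}. Write $t=\sin\vartheta$ with $|\vartheta|<\pi/2$, so that $Y=\cos^2\vartheta$. Since $P^2\le(Y/3)^3$, equations \eqref{eq:red} and \eqref{eq:polar} show that where $Y\ge\delta$,
\[
|\dot\vartheta|\le Y/\sqrt3,\qquad\dot\alpha\ge2(1-\delta)Y/\sqrt3 .
\]
Where $P=0$ some $y_j$ vanishes, and so $Y\le2r<\delta$. As $\beta$ moves from one multiple of $\pi/2$ to the next, the trajectory passes between a point with $t=0$ and a point with $P=0$. During this passage $\alpha$ must therefore increase by at least $2(1-\delta)\arccos\sqrt\delta$. This number tends to $\pi$ as $\delta\to0$, while $I$ has length $n\pi/3<m\pi$. For small $\delta$ there is no room for $m$ passages, so $\Theta<m\pi/2$.

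For the second claim, suppose that $p_\nu$ tends to the end on $\cB$ and that $\Theta(p_\nu)\le m\pi/2$. By Lemma \ref{lem:flow} the trajectories converge uniformly on $I$ to the trajectory $\cB$. On compact subsets of $I'=I\setminus\frac{2\pi}3\Z$ the angles $\beta_\nu$ are uniformly bounded and solve
\[
\ed\beta/\ed\alpha=(E\cos^2\beta+3\sin^2\beta)/\dot\alpha ,
\]
where the coefficients $E$ and $1/\dot\alpha$ converge uniformly. So a subsequence converges on $I'$ to a bounded function $\beta_\infty$ that solves \eqref{eq:beta} along the edges of $\cB$.

This function is strictly increasing on each component of $I'$, because $E>0$ on the open edges. An end point of a component that lies in $\frac{2\pi}3\Z$ corresponds to an equilibrium, and so to $\tau\to\pm\infty$. Since $\dot\beta_\infty\ge3\sin^2\beta_\infty$, the limit of $\beta_\infty$ at such an end point is a multiple of $\pi$. This gives three bounds.
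\begin{itemize}
\item On a component of length $2\pi/3$, the function $\beta_\infty$ gains at least $\pi$.
\item If $a$ is odd, the first component has length $\pi/3$. There $\beta_\infty$ starts at $b\pi/2$ and ends at a multiple of $\pi$, so it gains at least $\pi/2$.
\item If $a+n$ is odd, the last component has length $\pi/3$, and the gain there is positive.
\end{itemize}
The gains add up to more than $(n-1)\pi/2$. Each $\beta_\nu$ is increasing, so along the subsequence $\liminf\Theta(p_\nu)>(n-1)\pi/2\ge m\pi/2$. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:closed}
Let $m,n$ be coprime with $0<m<n<3m$, and let $[a,b]$ be a node. There is a trajectory $c$ such that the nodes on its graph are exactly the $[a+\ell n,\,b+\ell m]$ with $\ell\in\Z$. Moreover $c(\alpha+2n\pi/3)=Q\,c(\alpha)$, where
\[
Q(t,P,\mu)=\big((-1)^mt,\ (-1)^mP,\ \omega^n\mu\big).
\]
\end{prop}
\begin{proof}
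The function $\Theta$ is continuous by Lemma \ref{lem:flow}, so by Lemma \ref{lem:twist} it takes the value $m\pi/2$. This gives a trajectory $c$ whose graph contains $[a,b]$ and $[a+n,b+m]$.

For any node $[a',b']$ consider the involution of $\cO$ given by
\[
R_{a'b'}(t,P,\mu)=\big((-1)^{b'}t,\ -(-1)^{b'}P,\ \omega^{a'}\bar\mu\big).
\]
It changes the sign of exactly one of $t,P$ and transposes two of the $y_j$, so it reverses the direction of \eqref{eq:red}. It fixes $\Gamma_{a'b'}$ pointwise, and it acts on the angles as the point reflection in $[a',b']$. If the graph of $c$ contains this node, then uniqueness gives
\[
c(2a'\pi/3-\alpha)=R_{a'b'}\,c(\alpha).
\]
So the graph is symmetric about each of its nodes. The reflection in a node exchanges the neighboring nodes on the graph, and hence the nodes form an arithmetic progression in $\Z^2$. The vector $(n,m)$ is a multiple of its step. As $m$ and $n$ are coprime, it is the step. The last claim holds because $Q=R_{a+n,b+m}R_{ab}$.
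\end{proof}

\section{A Family of Spheres and Tori}\label{sec:links}

The cone of Harvey and Lawson comes from one of the trajectories just described.

\begin{exam}[Harvey and Lawson]
The curve
\[
(t,x_1,x_2,x_3)=\tfrac13\big(\sqrt5\cos2s,\ \sqrt5\sin2s,\ 2\sin s,\ 2\cos s\big),\qquad0\le s\le\pi/2,
\]
solves \eqref{eq:ode} when $\dot s=\frac13\sin2s$. Its $\T$-orbit is the graph of a rescaled Hopf map, which is the link of the cone in \cite{hl}. Its image in $\cO$ joins two points of $\cS$, and along it $\alpha$ increases by $4\pi/3$ and $\beta$ by $\pi$. Up to a cyclic permutation of the $z_j$, it is a sphere of the type $S_{1,2}$ constructed below.
\end{exam}

\begin{thm}\label{thm:links}
Let $m,n$ be coprime integers with $0<m<n<3m$.
\begin{enumerate}
\item There is a $\T$-invariant embedded Lagrangian $3$-torus $T_{m,n}\subset S^6$.
\item If $3\nmid n$, there is a $\T$-invariant embedded Lagrangian $S_{m,n}\subset S^6$ diffeomorphic to $S^3$. If $3\mid n$ and $m$ is odd, there is one diffeomorphic to $S^1\times S^2$.
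\item No two of these submanifolds are congruent under $G_2$.
\item If $m\ge3$, then $T_{m,n}$ and $S_{m,n}$ contain no arc of a great circle, and no nonempty open subset of either is a union of arcs of circles of one fixed radius. In particular, their cones are not $2$-ruled.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Choose $(a,b)$ congruent modulo $2$ to neither $(0,0)$ nor $(n,m)$, and let $c$ be given by Proposition \ref{prop:closed}. No node on its graph has two even entries, so $c$ misses $\cS$. It is periodic because $Q$ has finite order. Its image is thus a closed orbit of a nowhere vanishing vector field, and so an embedded circle in $\{E>0\}$. Let $T_{m,n}$ be the preimage under $\Pi$. It is embedded, and it is Lagrangian by Lemma \ref{lem:lag}. As a principal $\T$-bundle over a circle, it is a 3-torus.

\smallskip
(2) Take $(a,b)=(0,0)$ and restrict $c$ to $0\le\alpha\le2n\pi/3$. The nodes on this part of the graph are $[0,0]$, $[n,m]$ and $[2n,2m]$. Since $m$ and $n$ are not both even, only the end points lie in $\cS$. The interior is a single nonperiodic solution, so it is injective. At the initial point $p$ both $t$ and $\mu$ are nonzero. The final point $Qp$ therefore differs from $p$ if $3\nmid n$ or $m$ is odd. Let $S_{m,n}$ be the preimage of this arc under $\Pi$. By Lemmas \ref{lem:lag} and \ref{lem:saddle} it is a compact embedded 3-fold that is Lagrangian on a dense set, and hence everywhere.

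Let $\T_j\subset\T$ be the circle that fixes the $z_j$-axis, with $j$ read modulo $3$. The isotropy groups over $p$ and $Qp$ are $\T_1$ and $\T_{1+n}$. So $S_{m,n}$ is a union of two solid tori along a copy of $\T$, and these two circles are their meridians. If $3\nmid n$, then $\T=\T_1\times\T_{1+n}$ and the union is $S^3$. If $3\mid n$, the meridians agree and the union is $S^1\times S^2$.

\smallskip
(3) Let $L$ be one of these submanifolds. Let $N_t$ be the number of points of $\Pi(L)$ at which $t=0$, that is, at which $\beta\in\frac\pi2+\pi\Z$. Let $N_y$ be the number at which two of the $y_j$ agree, that is, at which $\alpha\in\frac\pi3\Z$. For $S_{m,n}$ one has $N_t=m$ and $N_y=2n+1$.

For $T_{m,n}$, one circuit of the closed orbit translates the graph into itself by a vector in $(2\pi\Z)^2$. This translation preserves the nodes, so it equals $\ell\,(n\pi/3,\,m\pi/2)$ for an integer $\ell>0$. Both $\ell n$ and $\ell m$ are even, so $\ell$ is even. Here $N_t=\ell m/2$ and $N_y=\ell n$. In all cases
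\begin{equation}\label{eq:count}
N_t\ge m,
\end{equation}
and $(m,n)$ is determined by $N_t$, $N_y$ and the topology of $L$.

Suppose that $gL=L'$ with $g\in G_2$. Then $\T$ and $g\T g^{-1}$ are maximal tori of the stabilizer of $L'$, which is a compact Lie group, so they are conjugate in it. One may therefore assume that $g$ normalizes $\T$. Then $g$ takes $\T$-orbits to $\T$-orbits, preserves the $t$-axis, and permutes the three $z_j$-axes. So $L$ and $L'$ have the same $N_t$ and $N_y$.

\smallskip
(4) Let $m\ge3$, and suppose that $L$ contains an arc of the circle
\[
C(\lambda)=C_0+\lambda f+\lambda^{-1}\bar f,\qquad|\lambda|=1,
\]
where $C_0\in\R^7$ is the center and $f\in\R^7\otimes\C$. Along $C$ the functions $t,P,y_j$ are Laurent polynomials in $\lambda$.

I claim that the arc lies in a single $\T$-orbit. If it does not, its image under $\Pi$ contains an open subarc of $\Pi(L)$. The function $t$ is not constant there, because $\dot t=-3P$ has isolated zeros. So $t=t_0+t_1\lambda+\bar t_1\lambda^{-1}$ with $t_1\ne0$. The map $(t,P,y):\C^*\to\C^5$ is then proper. Its image is a closed algebraic curve with at most two points on $t=0$. Apart from its end points, $\Pi(L)$ is the image of one real analytic solution of \eqref{eq:ode}. Since a subarc lies in the algebraic curve, all of $\Pi(L)$ does. Thus $N_t\le2$, contrary to \eqref{eq:count}. This proves the claim.

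Consequently $t$, $P$ and the $|z_j|$ are constant on $C$. A Laurent polynomial of constant modulus on the unit circle is a monomial, so $z_j=\gamma_j\lambda^{e_j}$ with $e_j\in\{-1,0,1\}$. If $P\ne0$ on $C$, then the $e_j$ sum to zero and do not all vanish. So exactly one $e_j$ is zero, and for that index
\[
|C_0|^2=t^2+y_j>0 .
\]
If $P=0$ on $C$, then $t\ne0$ because $\Pi(L)$ misses $\cB$, and again $C_0\ne0$. Hence $C$ is not a great circle.

Finally, suppose that an open subset of $L$ is a union of arcs of one fixed radius. Their centers all have the same squared length $\varrho$. Then $\prod_j(t^2+y_j-\varrho)$ vanishes on a subarc of $\Pi(L)$. By analyticity one factor vanishes on all of $\Pi(L)$, say $t^2+y_1=\varrho$. Differentiating with \eqref{eq:red} gives $y_1(y_3-y_2)=2tP$. At a point where $t=0$ one has $P\ne0$, and hence $y_1\ne0$. So at such a point $y_1=\varrho$ and $y_2=y_3=(1-\varrho)/2$, which determines the point up to the sign of $P$. Once more $N_t\le2$, contrary to \eqref{eq:count}.
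\end{proof}

Each of the three topological types occurs for infinitely many pairs with $m\ge3$. The argument does not decide whether $\Theta$ is monotone, so no uniqueness is claimed for a given pair $(m,n)$.

\end{document}
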